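\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\swapnumbers
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{def-prop}[subsubsection]{Proposition-Definition}
\numberwithin{equation}{subsection}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ac}{\overline{ac}}
\DeclareMathOperator{\rv}{rv}
\DeclareMathOperator{\Kdim}{Kdim}
\DeclareMathOperator{\ordjac}{ordjac}
\DeclareMathOperator{\Supp}{Supp}
\def\Def{{\rm Def}}\def\id{{\rm id}}\def\pr{{\rm pr}}\def\II{{\rm I}}
\def\one{{\mathbf 1}}\def\AA{{\mathbb A}}\def\LL{{\mathbb L}}
\def\NN{{\mathbb N}}\def\ZZ{{\mathbb Z}}
\def\cC{{\mathscr C}}\def\cF{{\mathcal F}}\def\cG{{\mathcal G}}
\def\cO{{\mathcal O}}\def\cP{{\mathcal P}}\def\cQ{{\mathcal Q}}
\def\Kt{K(\!(t)\!)}

\begin{document}
\title{Motivic integration through Thom's lemma}
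\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\subsection{}
In this paper we give a short proof of the theorem on which Cluckers and Loeser founded their theory of motivic integration \cite[Theorem 10.1.1]{CL}. It asserts that there is exactly one way, subject to natural axioms, to define integrability and push-forwards $f_!$ for positive constructible motivic Functions. We prove it in its original form: with semiring coefficients, in all dimensions at once, and for all definable morphisms. Only definitions are taken from \cite{CL}. The results we quote are Pas's quantifier elimination, the description of Presburger sets, Hensel's lemma and the implicit function theorem.

The difficulty lies in three statements. An integral in one variable must not depend on the cells used to compute it, two integrations must commute, and a change of variables must contribute its Jacobian. In \cite{CL} the first is proved by moving the centers of cells. The other two rest on a structure theorem for definable functions, now known as the Jacobian property. Our proof needs neither.

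\subsection{}
The model for our argument is Thom's lemma in real algebraic geometry. If a finite set $\cF$ of polynomials in one real variable is stable under differentiation, then prescribing the signs of its members defines an interval, a point, or the empty set (see \cite{CR}).

Over $\Kt$ we replace the sign by the leading term $\rv=(\ac,\ord)$, and call \emph{cells} the fibers of $x\mapsto(\rv P(x))_{P\in\cF}$. They are balls or points. Adding one polynomial to $\cF$ either leaves a ball intact or cuts it concentrically around a single point. The independence of the integral from $\cF$ therefore comes down to the identity
\[
(\LL-1)\sum_{j\geq\beta}\LL^{-j-1}=\LL^{-\beta}.
\]

\subsection{}
In two variables we take $\cF$ stable under both partial derivatives, so that the cells do not depend on an ordering of the variables. Consider for example the cell
\[
\rv(x_1)=\rv(t),\qquad \rv(x_2)=\rv(t^2),\qquad \rv(x_2-x_1^2)=\rv(t^5).
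\]
Its first projection is a ball of volume $\LL^{-2}$ and its vertical slices are balls of volume $\LL^{-6}$. Its second projection is a ball of volume $\LL^{-3}$ and its horizontal slices are balls of volume $\LL^{-5}$. Both iterated integrals equal $\LL^{-8}$.

Proposition \ref{two} shows that this is the general picture, and Fubini's theorem follows. The point of its proof is that, in characteristic zero, every nonconstant polynomial has an iterated derivative of degree one.

\subsection{}
In \cite{CL}, Fubini's theorem is deduced from a change of variables formula. We go the other way, by integrating over a tube around the graph of the map. For this it suffices to know that a definable map is analytic in \emph{some} neighborhood of each generic point. Finally, we give divergent sums the value $\infty$. Each statement about integrability then becomes part of an identity and needs no separate proof.

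\subsection{}
The closest earlier simplification is due to Cluckers and Loeser themselves \cite{CL2}. They define the integral explicitly by iteration, as we do. They take cell decomposition and the Jacobian property as axioms, which they verify by appeal to \cite{CLip}. The theory is extended further in \cite{CLNV}, and the results of \cite{CH} make it easier to use while relying on its construction. The integrals of Hrushovski and Kazhdan \cite{HK}, Yin \cite{Yin}, and Stout and Vermeulen \cite{SV} take values in other semirings; the last builds on Hensel minimality \cite{CHR}. See \cite{survey} for a survey. Several of these works allow analytic languages or mixed characteristic, which our argument does not.

Several of our ingredients are borrowed. Induction on derivatives in valued fields goes back to Cohen \cite{Cohen} and is used in \cite{Pas} and \cite{Flenner}; Proposition \ref{one} belongs to that tradition. Distinguishing roots by their derivatives is the idea of \cite{CR}. Proving Fubini's theorem on pieces that are fibered in balls in both directions is the strategy of \cite{CL}, \cite{HK} and \cite{Yin}. The tube argument imitates the classical uniqueness proof for uniformly distributed measures \cite{Chr}. What we have not found elsewhere is Proposition \ref{two} and the resulting construction without the Jacobian property.

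\subsection{}
Sections \ref{sdef} to \ref{sfun} recall the definitions and prove the elementary facts on dimension and summation that we need. The heart of the proof is in sections \ref{scell} to \ref{sfub}. The theorem is stated in section \ref{sstat} and deduced in section \ref{sproof}.

\part{Preliminary constructions}

\section{Definable subassignments}\label{sdef}

\subsection{Notation}
Fix a field $k$ of characteristic zero and set $F=k(\!(t)\!)$. For a field $K\supset k$, put $h[m,n,r](K)=\Kt^m\times K^n\times\ZZ^r$. The first $m$ coordinates are called \emph{valued} and the others \emph{discrete}. The Denef-Pas language consists of the ring language on the first two sorts, with constants from $F$ and $k$, the Presburger language on $\ZZ$, the valuation $\ord$, and the first nonzero coefficient $\ac$.

A formula defines a subset $X(K)\subset h[m,n,r](K)$ for every $K$. Such a family $X$ is a definable subassignment, or \emph{definable set} for short. With the maps that have a definable graph, these form the category $\Def_k$, and $\Def_S$ is the category of objects over $S$. Subsets of definable sets, and maps between them, are understood to be definable. We write $Y[m,n,r]=Y\times h[m,n,r]$ and, as in \cite{CL}, disregard the order of the factors in a product.

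A \emph{point} of $X$ is a field $K$ together with an element of $X(K)$. Fibers over a point are taken with the same $K$, and $\cO$ denotes $K[\![t]\!]$. A \emph{ball of depth $n$} is a set $c+t^n\cO$. Its \emph{children} are the balls $c+\xi t^n+t^{n+1}\cO$, for $\xi\in K$. We set $\rv(x)=(\ac x,\ord x)$ for $x\neq0$, and $\rv(0)=(0,0)$.

\subsection{Quantifier elimination}
We use the following two classical results.

\begin{theorem}[Pas \cite{Pas}]\label{qe}
Every definable subset of $h[m,n,r]$ is a finite union of sets given by conditions
\[
\chi(\ac P_1(x),\dots,\ac P_l(x),\xi)\ \wedge\ \theta(\ord P_1(x),\dots,\ord P_l(x),\nu).
\]
Here $P_i\in F[x]$, $\chi$ is a ring formula over $k$, and $\theta$ is a Presburger formula in which $\ord 0$ is read as $0$.
\end{theorem}

In particular, $X(K)\subset X(K')$ when $K'$ is an elementary extension of $K$.

\begin{theorem}[Presburger cell decomposition \cite{pres}]\label{pres}
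Let finitely many Presburger functions $\ZZ^l\times\ZZ\to\ZZ$ be given. Then $\ZZ^l\times\ZZ$ is a finite disjoint union of sets
\[
\{(s,\gamma(s)+Nj)\mid s\in D,\ 0\leq j<\lambda(s)\}
\]
on which each given function has the form $aj+\delta(s)$. Here $a$ and $N\neq0$ are integers, $D,\gamma,\delta$ are Presburger, and $\lambda$ is either an $\NN$-valued Presburger function or identically $\infty$.
\end{theorem}

\begin{lem}\label{basic}
Fix $K$.
\begin{enumerate}
\item A nonzero $P=\sum c_iz^i\in\Kt[z]$ has constant $\rv$ on $\cO$ if and only if $c_i\in tc_0\cO$ for all $i\geq1$.
\item Let $E\subset\Kt$ be definable with parameters and let $B$ be a ball. All but finitely many children of $B$ are contained in $E$ or disjoint from $E$.
\end{enumerate}
\end{lem}

\begin{proof}
Scale $P$ so that it lies in $\cO[z]$ and has nonzero reduction $\bar P$. If $\bar P(\xi)\neq0$, then $\rv P=(\bar P(\xi),0)$ on $\xi+t\cO$. As $K$ is infinite, $\rv P$ is constant on $\cO$ exactly when $\bar P$ is constant, which is (1). For (2), rescale $B$ to $\cO$ and apply the same remark to the polynomials describing $E$ in Theorem \ref{qe}.
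\end{proof}

\section{Dimension and Jacobians}\label{sdim}

\subsection{Dimension}
The dimension $\Kdim X$ is that of the Zariski closure over $F$ of the projection of $X$ to its valued coordinates. For a point $x$, let $F(x)$ be the field generated over $F$ by its valued coordinates, and let $\dim x$ be the transcendence degree of $F(x)$ over $F$. The following facts are standard, cf.~\cite{vdD}.

\begin{lem}\label{dim}
\begin{enumerate}
\item If the fiber of $U\subset Y[m,0,0]$ over a point $y$ has nonempty interior, then $U$ has a point of dimension $\dim y+m$.
\item $\Kdim X$ is the maximum of $\dim x$ over the points $x$ of $X$.
\item For a definable map $f$, the valued coordinates of $f(x)$ are algebraic over $F(x)$. In particular, injections preserve the dimension of points.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Suppose the fiber contains $u+t^N\cO^m$. This remains true over an elementary extension of $K$ containing elements $v_1,\dots,v_m$ algebraically independent over $K$. These are also independent over $\Kt$, so $(y,u+t^Nv)$ is the required point.

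(2) Clearly $\dim x\leq\Kdim X$. Partition affine space into finitely many smooth irreducible locally closed $F$-varieties, on each of which every polynomial describing $X$ vanishes identically or nowhere. Some point $x$ of $X$ lies over a stratum $V$ of dimension $d\geq\Kdim X$. Since $\rv$ is locally constant away from $0$, small moves of $x$ along $V$ stay in $X$. By the implicit function theorem, the projection of $X$ to some $d$ valued coordinates has nonempty interior. Now apply (1).

(3) Suppose a valued coordinate $z$ of $f(x)$ is transcendental over $F(x)$. Then each polynomial over $F(x)$ has constant $\rv$ near $z$. By Theorem \ref{qe}, the graph of this coordinate contains $(x,z')$ for all $z'$ near $z$, which is absurd.
\end{proof}

When a bound $\Kdim X\leq d$ has been fixed, we call the points of dimension $d$ \emph{generic}. A subset without generic points, that is, of dimension $<d$, is \emph{null}. If the bound for $Y$ is $e$, the bound for subsets of $Y[m,n,r]$ is always $e+m$.

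\begin{lem}\label{analytic}
Let $g$ be a definable map on $U\subset Y[m,0,0]$. Let $(y,u)$ be a point of $U$ with $u_1,\dots,u_m$ algebraically independent over $F(y)$. Then $g(y,\cdot)$ is defined near $u$, its discrete coordinates are constant there, and its valued coordinates $g_i$ are analytic there. Moreover, in the module of K\"ahler differentials $\Omega_{\Kt/F(y)}$,
\[
d\bigl(g_i(y,u)\bigr)=\sum_j\frac{\partial g_i}{\partial u_j}(y,u)\,du_j.
\]
\end{lem}

\begin{proof}
Every polynomial over $F(y)$ has constant $\rv$ near $u$, so Theorem \ref{qe} gives the first two assertions. Put $z=g_i(y,u)$. By Lemma \ref{dim}(3), the ideal of $(u,z)$ over $F(y)$ is generated by one irreducible polynomial $Q$, and $\partial_zQ(u,z)\neq0$. Near $(u,z)$ the zero set of $Q$ is thus the graph of an analytic function.

Every polynomial over $F(y)$ is either divisible by $Q$ or nonzero at $(u,z)$, so it has constant $\rv$ on that graph near $(u,z)$. By Theorem \ref{qe}, the analytic function is $g_i(y,\cdot)$. Differentiating $Q(u,z)=0$ gives the formula.
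\end{proof}

\subsection{Order of the Jacobian}\label{jac}
For a point $x$ of dimension $d$, the differentials of its valued coordinates span a free $\cO$-module $\Lambda_x\subset\Omega_{\Kt/F}$ of rank $d$. If $j$ is a definable injection, then $\Lambda_x$ and $\Lambda_{j(x)}$ span the same vector space, by Lemma \ref{dim}(3). Define the integer $\ordjac j(x)$ by
\[
\textstyle\bigwedge^d\Lambda_{j(x)}=t^{\ordjac j(x)}\bigwedge^d\Lambda_x.
\]

If the domain of $j$ has dimension $\leq d$, then $\ordjac j$ agrees at generic points with a definable function. Indeed, on each $d$-dimensional component of the Zariski closure of the graph, the ratios between nonzero $d$-fold wedge products of differentials of coordinates are rational functions. This is the function of \cite[8.4]{CL}, because the canonical volume form $\max_I|dx_I|$ used there is given by a generator of $\bigwedge^d\Lambda_x$.

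We have three rules. In the last two, $x=(y,u,\xi)$ is a point of $Y[m,n,r]$ with $u$ algebraically independent over $F(y)$, so that $\Lambda_x=\Lambda_y\oplus\bigoplus_i\cO\,du_i$.
\begin{enumerate}
\item[(J1)] $\ordjac(j'\circ j)=\ordjac j+(\ordjac j')\circ j$.
\item[(J2)] For an injection $i:Y\to Y'$, $\ordjac(i\times\id)(x)=\ordjac i(y)$.
\item[(J3)] For an injection $g$ over $Y$ from a subset containing $x$ into $Y[m,n',r']$, the matrix $M=(\partial g_i/\partial u_j)(x)$ is invertible and $\ordjac g(x)=\ord\det M$.
\end{enumerate}
The first two are immediate. The third holds because, by Lemma \ref{analytic}, the transition matrix between $\Lambda_x$ and $\Lambda_{g(x)}$ is block triangular, with diagonal blocks the identity and $M$.

\section{Constructible motivic functions}\label{sfun}

\subsection{Definitions}
Let $\AA=\ZZ[\LL,\LL^{-1},(1-\LL^{-i})^{-1}:i>0]$. Let $\AA_+$ consist of the elements that are nonnegative at every real value $\LL=q>1$. The ring $\cP(X)$ of $\AA$-valued functions on the points of $X$ is generated by the constants and by the functions $\alpha$ and $\LL^\alpha$, for definable $\alpha:X\to\ZZ$. Its $\AA_+$-valued elements form the semiring $\cP_+(X)$. The subsemiring $\cP^0_+(X)$ is generated by $\LL-1$ and the characteristic functions $\one_E$ of subsets.

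Let $\cQ_+(X)=SK_0({\rm RDef}_X)$ be the semiring of classes $[A]$ of sets $A\subset X[0,n,0]$, $n\geq0$, up to bijection over $X$. Its operations are disjoint union and fiber product. We write $\Supp[A]$ for the image of $A$ in $X$. Sending $\one_E$ to $[E]$ and $\LL-1$ to $[X\times\mathbb G_m]$, one forms
\[
\cC_+(X)=\cQ_+(X)\otimes_{\cP^0_+(X)}\cP_+(X).
\]
Every map $f$ has a pull-back $f^*$. For an injection $i$, we write $i_*$ for transport to the image followed by extension by zero. We omit $i_*$ when $i$ is an inclusion.

\subsection{Summation}
Call $p\in\cP_+(Y[0,0,r])$ \emph{summable} if $\sum_{i\in\ZZ^r}p(y,i)$ converges at every point $y$ and every $q>1$. The next two lemmas are already needed to state the main theorem. The first is essentially due to Denef \cite{Denef}.

\begin{lem}\label{denef}
If $p$ is summable, there is a unique function in $\cP_+(Y)$ which equals $\sum_ip(y,i)$ at every $y$ and every $q>1$.
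\end{lem}

\begin{proof}
Uniqueness and positivity are clear, and by Tonelli's theorem for series we may take $r=1$. After a partition of $Y$, Theorem \ref{qe} makes the $\ZZ$-valued functions occurring in $p$ Presburger functions of $i$ and of some definable $s:Y\to\ZZ^l$. By Theorem \ref{pres}, it then suffices to sum
\[
\sum_{a,b}c_{ab}(y)\binom jb\LL^{aj},\qquad c_{ab}\in\cP(Y),
\]
over $0\leq j<\lambda(y)$. Write $z=\LL^a$ and $S_b=\sum_{j<\lambda}\binom jbz^j$.

If $\lambda=\infty$, convergence forces $c_{ab}=0$ for $a\geq0$, and for $a<0$ we have $S_b=z^b(1-z)^{-b-1}$. Suppose $\lambda$ is finite. Then $\binom\lambda b\in\cP(Y)$, since $\binom{c+b!\,l}{b}$ is a polynomial in $l$ with integer coefficients. For $a=0$ we have $S_b=\binom\lambda{b+1}$. For $a\neq0$, the element $1-z$ is a unit of $\AA$, and we conclude from $(1-z)S_0=1-z^\lambda$ and $(1-z)S_b=zS_{b-1}-\binom\lambda bz^\lambda$.
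\end{proof}

\begin{lem}\label{split}
The following natural map is bijective:
\[
\cQ_+(Y[0,n,0])\otimes_{\cP^0_+(Y)}\cP_+(Y[0,0,r])\longrightarrow\cC_+(Y[0,n,r]).
\]
\end{lem}

\begin{proof}
A \emph{rectangle} is a set $A\times_YB$, where $A\subset Y[0,n,0]$ and $B\subset Y[0,0,r]$ have the same image in $Y$. Take finitely many subsets of sets $Y[0,n+n',r]$ and finitely many maps $Y[0,n,r]\to\ZZ$. Theorem \ref{qe} partitions $Y[0,n,r]$ into finitely many rectangles $A_i\times_YB_i$, over which the subsets are pulled back from $A_i$ and the maps from $B_i$. They are so in a unique way, because both projections of a rectangle are onto.

This writes any $a\otimes p$ on the right as $\sum a_i\otimes p_i$, with $a_i\in\cQ_+(A_i)$ and $p_i\in\cP_+(B_i)$. Read on the left, this sum is unchanged when the $A_i$ and $B_i$ are subdivided, so it does not depend on the partition. Each defining relation of the right side holds rectangle by rectangle for a fine enough partition. We have thus constructed an inverse.
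\end{proof}

For an abelian monoid $M$, put $M^\infty=M\cup\{\infty\}$, with $\infty$ absorbing for addition. Our operators, and multiplication by units $\LL^\alpha$, all send $\infty$ to $\infty$. A subset $R\subset Y[0,n,r]$ is called \emph{discrete over $Y$}.

\begin{def-prop}\label{sum}
There is a unique additive map $\Sigma:\cC_+(Y[0,n,r])\to\cC_+(Y)^\infty$ such that, for $A\subset Y[0,n+n',0]$ with image $E$ in $Y$ and for $p\in\cP_+(Y[0,0,r])$,
\[
\Sigma([A]\otimes p)=
\begin{cases}
[A\to Y]\otimes\sum_i\one_E\,p(\cdot,i)&\text{if $\one_E\,p$ is summable,}\\
\infty&\text{otherwise.}
\end{cases}
\]
For $R$ discrete over $Y$, its restriction $\Sigma_{R/Y}$ to $\cC_+(R)$ has these properties.
\begin{enumerate}
\item[(S1)] If $\Sigma\varphi\neq\infty$ and $\alpha\in\cC_+(Y)$, then $\Sigma(\alpha\varphi)=\alpha\Sigma\varphi$. Hence, if $\alpha$ is a unit, this holds for all $\varphi$.
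\item[(S2)] $\Sigma_{R/Y}\circ\Sigma_{R'/R}=\Sigma_{R'/Y}$ for $R'$ discrete over $R$.
\item[(S3)] $\Sigma$ commutes with $\rho^*$ for surjections $\rho:Y'\to Y$, and with $i_*$ for injections $i:Y\to Y'$.
\item[(S4)] If the projection $\pi:R\to Y$ is injective, then $\Sigma_{R/Y}=\pi_*$. In general, $\Sigma_{R/Y}$ is invariant under bijections $R\to R'$ over $Y$.
\item[(S5)] If $\Sigma\varphi=0$, then $\varphi=0$.
\end{enumerate}
\end{def-prop}

\begin{proof}
A sum of two positive functions is summable if and only if both are. A function is summable over $E\cup E'$ if and only if it is so over $E$ and over $E'$. Hence the formula is additive in $p$ and in $[A]$. It also allows $\LL-1$ and characteristic functions on $Y$ to pass across the tensor sign. So Lemma \ref{split} gives $\Sigma$.

It is enough to check (S1)--(S3) on elements $[A]\otimes p$. There (S2) is Tonelli's theorem for series, and (S1) and (S3) hold because summability is a pointwise condition.

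If $\pi$ is injective, then $R$ is a rectangle whose two sides map bijectively to $\pi(R)$. So $\Sigma\one_R=\one_{\pi(R)}$, and (S1) gives $\Sigma=\pi_*$. Applying this and (S2) to the graph of a bijection gives the rest of (S4).

For (S5), attach to $\sum a_i\otimes p_i$ the set of points $\bigcup_i(\Supp a_i\cap\{p_i\neq0\})$, which need not be definable. It depends only on the function, and it is empty only for the zero function. The set attached to $\Sigma\varphi$ is the image of the set attached to $\varphi$.
\end{proof}

For $r=0$, $\Sigma$ is the push-forward of \cite[5.6]{CL}. For $n=0$, $\Sigma\varphi\neq\infty$ exactly when $\varphi$ is a sum of terms $a\otimes p$ with $p$ summable. This is $Y$-integrability in the sense of \cite[5.7]{CL}, and then $\Sigma\varphi=\mu_Y(\varphi)$.

\subsection{Constructible motivic Functions}\label{Fun}
If $\Kdim X\leq d$, let $C^d_+(X)$ be $\cC_+(X)$ modulo equality outside a null set. For general $X$, let $C^d_+(X)$ be the union of the $C^d_+(Z)$ over the subsets $Z$ of dimension $\leq d$. This is the quotient $\cC_+^{\leq d}(X)/\cC_+^{\leq d-1}(X)$ of \cite[6.2]{CL}. The elements of the $\cC_+(X)$-module $C_+(X)=\bigoplus_dC^d_+(X)$ are called \emph{Functions}.

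The symbol $[\varphi]$ denotes the class of $\varphi$ in the least degree $d$ such that $\varphi$ vanishes outside a set of dimension $\leq d$. When a degree has been fixed, we denote a function and its class in that degree by the same letter. For an injection $j:X\to Y$, set
\[
j_+:C^d_+(X)\to C^d_+(Y),\qquad j_+\varphi=j_*(\LL^{\ordjac j}\varphi).
\]
By (J1), $(j'\circ j)_+=j'_+\circ j_+$. For an inclusion, $j_+$ is extension by zero.

Let $\Kdim Y\leq e$ and let $R$ be discrete over $Y$. Define $\Sigma_{R/Y}:C^e_+(R)\to C^e_+(Y)^\infty$ by summing a representative with finite sum if there is one, and as $\infty$ otherwise. Every null subset of $R$ lies over a null subset of $Y$, which can be discarded by (S1). Hence this map is well defined and additive, and it satisfies (S1), (S2), (S4) and the second half of (S3).

The first half of (S3) persists if $\rho:Y'\to Y$ is \emph{faithful}, by which we mean that $N\subset Y$ is null if and only if $\rho^{-1}(N)$ is null. Indeed, if the pulled-back sum is finite over a set $U$ with null complement, then the original sum is finite over $\rho(U)$, which also has null complement. The converse is clear.

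\section{Cell decomposition}\label{scell}

\subsection{Codes}
Let $x_1,\dots,x_m$ be the last coordinates on $Y[m,0,0]$. Let $\cF$ be a finite set of nonzero polynomials over $F$ in the valued coordinates of $Y[m,0,0]$. We call $\cF$ \emph{stable} if it contains the nonzero derivatives $\partial P/\partial x_i$ of its members. A \emph{Thom family} is a stable set containing $x_1,\dots,x_m$. Every $\cF$ lies in a Thom family.

The \emph{code map} is
\[
\rho_\cF(y,x)=\bigl(y,(\rv P(y,x))_{P\in\cF}\bigr).
\]
Its image $R_\cF$ is discrete over $Y$, and its nonempty fibers are the \emph{cells}. If $x$ is algebraically independent over $F(y)$, then the cell of $(y,x)$ is open in $\Kt^m$.

\begin{lem}\label{descent}
Every subset of $Y[m,n,r]$ is pulled back from $R_\cF[0,n,r]$ for all large enough Thom families $\cF$. Moreover
\[
\cC_+(Y[m,0,0])=\varinjlim_\cF\cC_+(R_\cF).
\]
\end{lem}

\begin{proof}
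The first assertion follows from Theorem \ref{qe}. Since $\rho_\cF$ is onto, one can test after pull-back whether a Boolean identity holds, whether a set is the graph of a map or of a bijection, and whether an element of $\cP(R_\cF)$ is zero or positive. So each generator and each defining relation of $\cC_+(Y[m,0,0])$ comes from some $R_\cF$.
\end{proof}

\subsection{One variable}
A \emph{family of balls} over $Y$ is a set $B\subset Y[1,0,0]$ all of whose fibers are balls. It is a \emph{relative annulus} if it is given by $\rv(x-c(y))=(\xi(y),\alpha(y))$, with $c,\xi,\alpha$ definable and $\xi$ nowhere zero. Its depth is then $\alpha+1$.

\begin{prop}\label{one}
Let $\cF$ be stable and let $B$ be a family of balls over $Y$, of depth $\beta$. The nonempty fibers of $\rho_\cF|_B$ are points or balls. If $R^\circ$ is the set of codes of the balls and $b:R^\circ\to\ZZ$ is their depth, then
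\[
\Sigma_{R^\circ/Y}(\LL^{-b})=\LL^{-\beta}\quad\text{in }\cC_+(Y).
\]
If $B$ is a relative annulus, these balls form a relative annulus over $R^\circ$.
\end{prop}

\begin{proof}
We use induction on the size of $\cF$, the empty case being trivial. Remove a polynomial $P$ of maximal degree in $x$. What remains is stable, so the statement holds for it. By (S2), we may replace $B$ by the resulting family of balls, and $Y$ by its set of codes. Then $\rv(\partial P/\partial x)$ is constant on each ball $B_y$, and it remains to cut $B_y$ by $\rv P$.

Over the part of $Y$ where $\rv P$ is constant on $B_y$ nothing changes, by (S4). For any other $y$, identify $B_y$ with $\cO$ by an affine coordinate $z$. Lemma \ref{basic}(1), applied to the derivative, gives
\[
P=c_0+c_1\bigl(z+tH(z)\bigr),\qquad c_1\neq0,\quad H\in\cO[z],
\]
since nonzero integers are units in $\cO$. As $\rv P$ is not constant, $c_0\in c_1\cO$. By Hensel's lemma $P$ has a unique zero $z_0$ in $\cO$, and $\rv P(z)=\rv(c_1(z-z_0))$ on $\cO$.

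Being unique, this zero is a definable function $c(y)\in B_y$. The fibers of $\rv P$ on $B_y$ are the point $c(y)$ and the balls $\rv(x-c(y))=(\xi,j)$, for $\xi\neq0$ and $j\geq\beta$. These form a relative annulus. By (S4) we may index them by $(\xi,j)$, and the sum is $(\LL-1)\sum_{j\geq\beta}\LL^{-j-1}=\LL^{-\beta}$.
\end{proof}

Applying this to the family of balls $\rv(x)=(\xi,j)$, with $\xi\neq0$ and $j\in\ZZ$, we obtain:

\begin{cor}\label{thom}
The cells of a Thom family $\cF$ on $Y[1,0,0]$ are points or balls. The balls form a relative annulus over their set of codes $R^\circ_\cF$. In particular, if $P\in\cF$ and $P(y,\cdot)\neq0$, then distinct roots of $P(y,\cdot)$ have distinct codes. \qed
\end{cor}

\subsection{Two variables}
Let $T\subset\Kt^2$ be an open cell of a Thom family $\cF$ on $Y[2,0,0]$. Its nonempty vertical slices are cells in the variable $x_2$, hence points or balls. By Taylor's formula and Lemma \ref{basic}(1), whether the slice through $(x_1,x_2)$ contains $x_2+t^n\cO$ depends only on $n$ and on the values $\rv\partial_2^iP(x_1,x_2)$, for $P\in\cF$ and $i\geq0$. These values are constant on $T$.

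So the nonempty vertical slices of $T$ are balls of one depth $b$. Likewise, its nonempty horizontal slices are balls of one depth $a$. For a ball $A$, put $T_A=T\cap\pr_1^{-1}(A)$.

\begin{prop}\label{two}
Let $A\subset\pr_1(T)$ be a ball of depth $n$.
\begin{enumerate}
\item If $n\geq a$, then $T_A$ is the product of $A$ and a ball of depth $b$.
\item If $n\leq a$, then $\pr_2(T_A)$ is a ball of depth $n+b-a$, and the nonempty horizontal slices of $T_A$ are balls of depth $a$.
\end{enumerate}
\end{prop}

\begin{proof}
A horizontal slice of $T$ that meets $A$ contains $A$ if $n\geq a$, and is contained in $A$ if $n\leq a$. This proves (1) and the last assertion of (2). We prove the remaining assertion by descending induction on $n$, the case $n=a$ being (1).

Let $n<a$. By induction, $\pr_2(T_{A'})$ is a ball of depth $n+1+b-a$ for every child $A'$ of $A$. The set $E=\pr_2(T_A)$ is bounded, since $\rv x_2$ is constant on $T$. Let $B$ be the smallest ball containing $E$. After an affine change of each coordinate, we identify $A\times B$ with $\cO^2$. All iterated partial derivatives of members of $\cF$ still have constant $\rv$ on $T$.

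We claim that the reduction $\bar T\subset K^2$ of $T_A$ lies on a line. Since $n<a$, the set $A\times B$ is not contained in $T$. So some $P\in\cF$ has nonconstant $\rv$ on $\cO^2$. Scale $P$ to have coefficients in $\cO$ and nonzero reduction $\bar P$; then $\bar P$ is not constant. As $K$ has characteristic zero, some iterated partial derivative $Q$ of $P$, possibly $P$ itself, has a reduction $\bar Q$ of degree exactly one. Now $\rv Q$ is constant on $T_A$, so $\bar Q$ is constant on $\bar T$. This proves the claim.

The first projection of $\bar T$ is all of $K$. The second has at least two elements, by the minimality of $B$. Hence $\bar T$ is the graph of an affine bijection of $K$. It follows that, for every child $B'$ of $B$, we have $E\cap B'=\pr_2(T_{A'})$ for exactly one child $A'$ of $A$.

Return to the original coordinates. We have shown that $E$ meets every child of $B$ in a ball of depth $n+1+b-a$. By Lemma \ref{basic}(2), $E$ contains some child of $B$. So the children of $B$ have depth $n+1+b-a$, and $E$ contains them all. Thus $E=B$, which has depth $n+b-a$.
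\end{proof}

\section{Integrals in dimension one}\label{sone}

\subsection{}
In this section and the next, $\Kdim Y\leq e$. A \emph{presentation} of $\varphi\in C^{e+1}_+(Y[1,0,0])$ consists of a subset $U\subset Y[1,0,0]$, a set $R$ discrete over $Y$, a surjection $\rho:U\to R$ over $Y$ whose fibers are balls, and a function $\psi\in\cC_+(R)$ such that $\rho^*\psi$ represents $\varphi$. We write $b:R\to\ZZ$ for the depth of the fibers. By Lemma \ref{dim}(1), applied to its graph, $\rho$ is faithful.

By Lemma \ref{descent} and Corollary \ref{thom}, every large enough Thom family gives a presentation with $R=R^\circ_\cF$. Indeed, the cells that are points contain no generic point.

\begin{def-prop}\label{int}
The element
\[
\int\varphi\,dx:=\Sigma_{R/Y}(\LL^{-b}\psi)\in C^e_+(Y)^\infty
\]
does not depend on the presentation. It has the following properties.
\begin{enumerate}
\item[(I1)] It is additive in $\varphi$, and linear over $\cC_+(Y)$ in the sense of {\rm(S1)}.
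\item[(I2)] $\int\one_B\,dx=\LL^{-\beta}$ for a family of balls $B$ of depth $\beta$.
\item[(I3)] $\int(i\times\id)_*\varphi\,dx=i_*\int\varphi\,dx$ for injections $i:Y\to Y'$ with $\Kdim Y'\leq e$.
\item[(I4)] It commutes with summation over discrete variables.
\end{enumerate}
\end{def-prop}

\begin{proof}
Take a presentation. For a large Thom family $\cF$, the set $U$ is a union of cells and $\rho=\sigma\circ\rho_\cF$ on $U$ for some $\sigma$. Let $\psi_\cF\in\cC_+(R_\cF)$ be $\sigma^*\psi$ extended by zero, and let $b_\cF$ be the depth function on $R^\circ_\cF$. Apply Proposition \ref{one} to the family of fibers of $\rho$, with base $R$. Its set of codes is the graph of $\sigma$, so (S1), (S2) and (S4) give
\[
\Sigma_{R/Y}(\LL^{-b}\psi)=\Sigma_{R^\circ_\cF/Y}(\LL^{-b_\cF}\psi_\cF).
\]

A second presentation gives a function $\psi'_\cF$, and $\rho_\cF^*\psi_\cF=\rho_\cF^*\psi'_\cF$ outside a null set $N$. By Lemma \ref{descent}, after enlarging $\cF$, the set $N$ is a union of cells and $\psi_\cF=\psi'_\cF$ outside $\rho_\cF(N)$. By faithfulness, $\rho_\cF(N)\cap R^\circ_\cF$ is null. So the two presentations give the same value.

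For (I1), use one Thom family for all the functions involved. For (I2), use the presentation $B\to Y$. For (I3), transport a presentation along $i$ and use (S3).

For (I4), let $\varphi\in C^{e+1}_+(Y[1,n,r])$. The bases $Y$ and $Y[0,n,r]$ have the same Thom families. So $\varphi=(\rho_\cF\times\id)^*\psi$ for some $\cF$ and some $\psi$ on $R^\circ_\cF[0,n,r]$. By (S3) and faithfulness, $\Sigma\varphi=\rho_\cF^*\Sigma\psi$. By (S1) and (S2), both $\int(\Sigma\varphi)\,dx$ and $\Sigma\int\varphi\,dx$ are then equal to $\Sigma_{R^\circ_\cF[0,n,r]/Y}(\LL^{-b_\cF}\psi)$.
\end{proof}

\section{Fubini's theorem and change of variables}\label{sfub}

\subsection{Fubini's theorem}
Like all our identities, the next one includes the assertion that one side is finite if and only if the other is.

\begin{theorem}\label{fubini}
For $\varphi\in C^{e+2}_+(Y[2,0,0])$,
\[
\iint\varphi\,dx_2\,dx_1=\iint\varphi\,dx_1\,dx_2.
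\]
\end{theorem}

\begin{proof}
Choose a Thom family $\cF$ such that $\varphi$ is pulled back from $R_\cF$. The first projections of its cells form a subset of $R_\cF[1,0,0]$. By Lemma \ref{descent}, there is a Thom family $\cG$ on $Y[1,0,0]$, in the variable $x_1$, such that each of these projections is a union of $\cG$-cells.

Let $U$ be the set of points whose $\cF$-cell and $\cG$-cell are both open. Its complement is null. Let $\rho:U\to R$ be the joint code map, with image $R$, and let $\Gamma\subset R[2,0,0]$ be its graph. Write $\varphi=\rho^*\psi$. By (S4), $\varphi$ is the sum of $\psi\one_\Gamma$ over the codes. So (I4) gives, for either order of integration,
\[
\iint\varphi=\Sigma_{R/Y}\iint\psi\one_\Gamma.
\]

The fibers of $\Gamma\to R$ are sets $T_A$ as in Proposition \ref{two}, and their invariants $a,b,n$ are definable functions on $R$. We compute with (I1)--(I3). Integrating $\psi\one_\Gamma$ first in $x_2$ gives $\psi\LL^{-b}\LL^{-n}$. Integrating first in $x_1$ gives $\psi\LL^{-n}\LL^{-b}$ where $n\geq a$, and $\psi\LL^{-a}\LL^{-(n+b-a)}$ where $n<a$. These agree.
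\end{proof}

For $X\subset Y[m,n,r]$, we may now sum and integrate over the $m+n+r$ variables in any order, by (S2), (I4) and Theorem \ref{fubini}. This defines
\[
\int_{X/Y}:C^{e+m}_+(X)\longrightarrow C^e_+(Y)^\infty.
\]
These maps satisfy (I1) and (I3), and they are transitive in towers of coordinate projections.

\subsection{Change of variables}
A \emph{box of depth $c$} in a fiber of $Y[m,n,r]\to Y$ is a set $(w+M\cO^m)\times\{\xi\}$, where $M$ is an invertible matrix with $\ord\det M=c$. If all fibers of $X\to Y$ are boxes, of depth $c:Y\to\ZZ$, then
\begin{equation}\label{box}
\int_{X/Y}\one_X=\LL^{-c}.
\end{equation}
Indeed, the discrete variables disappear by (S4). Since a lattice has a triangular basis, forgetting the last valued variable maps a box onto a box. The fibers are balls of one depth, and the two depths add up to $c$. So \eqref{box} follows from (I1)--(I3) by induction on $m$.

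\begin{theorem}\label{cov}
Let $g:U\to V$ be a bijection over $Y$, where $U\subset Y[m,n,r]$ and $V\subset Y[m,n',r']$. For $\varphi\in C^{e+m}_+(U)$,
\[
\int_{V/Y}g_+\varphi=\int_{U/Y}\varphi.
\]
\end{theorem}

\begin{proof}
Write $\varphi=\rho^*\psi$, where $\rho$ is a code map over the base $Y[0,n,r]$. Let $J:U\to\ZZ$ be definable and equal to $\ordjac g$ at generic points. A \emph{cube} is a box with $M=t^N\id$ and $N\geq0$. Call a cube $D\subset U$ of depth $c$ \emph{good} if $\rho$ and $J$ are constant on $D$ and $g(D)$ is a box of depth $c+J$. This is a definable condition.

Every generic point $(y,u,\xi)$ of $U$ lies in a good cube. Indeed, by Lemma \ref{analytic}, a neighborhood of $u$ lies in $U$. On a small one, $\rho$, $J$ and the discrete part of $g$ are constant, and the valued part $G$ of $g$ is analytic. By (J3) its derivative $M$ at $u$ satisfies $\ord\det M=J$. For large $N$, the map
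\[
v\longmapsto t^{-N}M^{-1}\bigl(G(u+t^Nv)-G(u)\bigr)
\]
differs from the identity by a contraction of $\cO^m$, so it permutes $\cO^m$. Thus $G(u+t^N\cO^m)=G(u)+t^NM\cO^m$, as required.

After removing a null set from $U$ and its image from $V$, we may therefore assume that every $x\in U$ lies in a good cube. Let $D(x)$ be the largest one, and $c(x)$ its depth. Two cubes are nested or disjoint, so the $D(x)$ partition $U$. Consider the tube
\[
\Gamma=\{(x,z)\in U\times_YV\mid D(x)=D(g^{-1}(z))\}.
\]
The maps $\rho$, $J$ and $c$ are constant on each $D(x)$. Hence $\LL^{c+J}\rho^*\psi$ has the same pull-back $\theta$ to $\Gamma$ under $(x,z)\mapsto x$ and under $(x,z)\mapsto g^{-1}(z)$.

The fiber of $\Gamma$ over $x$ is the box $g(D(x))$, of depth $c+J$. Its fiber over $z$ is the box $D(g^{-1}(z))$, of depth $c$. By \eqref{box} and (I1),
\[
\int_{\Gamma/U}\theta=\varphi\qquad\text{and}\qquad\int_{\Gamma/V}\theta=g_*(\LL^J\varphi)=g_+\varphi.
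\]
By Fubini's theorem, both sides of the asserted formula equal $\int_{\Gamma/Y}\theta$.
\end{proof}

\part{Construction of the push-forward}

\section{Statement of the main result}\label{sstat}

\subsection{}
The following is \cite[Theorem 10.1.1]{CL}, with the axioms numbered as there. The operators in A5 and A6 were identified with those of \cite{CL} after Proposition-Definition \ref{sum}.

\begin{theorem}[Cluckers-Loeser]\label{mt}
There is a unique family of functors, one for each $S$ in $\Def_k$, from $\Def_S$ to abelian semigroups, written $Z\mapsto\II_SC_+(Z)$ and $f\mapsto f_!$, with the following properties. All sets and maps below are over $S$.
\begin{enumerate}
\item[A0.] {\rm(a)} $(g\circ f)_!=g_!\circ f_!$ and $\id_!=\id$.

{\rm(b)} Given $S\to S'$, one has $\II_{S'}C_+(Z)\subset\II_SC_+(Z)$, and the maps $f_!$ for $S$ and for $S'$ agree on $\II_{S'}C_+(Z)$.

{\rm(c)} For $f:X\to Y$, a Function $\varphi$ lies in $\II_SC_+(X)$ if and only if $\varphi\in\II_YC_+(X)$ and $f_!\varphi\in\II_SC_+(Y)$.

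\item[A1.] $\II_SC_+(Z)$ is a graded subsemigroup of $C_+(Z)$, and $\II_SC_+(S)=C_+(S)$.

\item[A2.] If $Z=Z_1\sqcup Z_2$, then $\II_SC_+(Z)=\II_SC_+(Z_1)\oplus\II_SC_+(Z_2)$, and $f_!=(f|_{Z_1})_!\oplus(f|_{Z_2})_!$ for every $f:Z\to Y$.

\item[A3.] Let $f:Z\to Y$, $\alpha\in\cC_+(Y)$ and $\beta\in\II_SC_+(Z)$. Then $f^*(\alpha)\beta\in\II_SC_+(Z)$ if and only if $\alpha f_!\beta\in\II_SC_+(Y)$, and in that case $f_!(f^*(\alpha)\beta)=\alpha f_!\beta$.

\item[A4.] Let $i:Z\to Z'$ be an inclusion and $\varphi\in\cC_+(Z)$. Then $[\varphi]\in\II_SC_+(Z)$ if and only if $[i_*\varphi]\in\II_SC_+(Z')$, and in that case $i_![\varphi]=[i_*\varphi]$.

\item[A5.] Let $\pi:Z=Y[0,n,0]\to Y$ be the projection and $\varphi\in\cC_+(Z)$. Then $[\varphi]\in\II_SC_+(Z)$ if and only if $[\Sigma\varphi]\in\II_SC_+(Y)$, and in that case $\pi_![\varphi]=[\Sigma\varphi]$.

\item[A6.] Let $\pi:Z=Y[0,0,r]\to Y$ be the projection and $\varphi\in\cC_+(Z)$. Then $[\varphi]\in\II_SC_+(Z)$ if and only if some $\varphi'$ with $[\varphi']=[\varphi]$ satisfies $\Sigma\varphi'\neq\infty$ and $[\Sigma\varphi']\in\II_SC_+(Y)$. In that case $\pi_![\varphi]=[\Sigma\varphi']$.

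\item[A7.] Let $Z\subset Y[1,0,0]$ be the relative annulus $\rv(x-c)=(\xi,\alpha)$, with projection $p:Z\to Y$. Then $[\one_Z]\in\II_SC_+(Z)$ if and only if $\LL^{-\alpha-1}[\one_Y]\in\II_SC_+(Y)$, and in that case $p_![\one_Z]=\LL^{-\alpha-1}[\one_Y]$.

\item[A8.] Let $Z\subset Y[1,0,0]$ be the graph of a map $Y\to h[1,0,0]$, with projection $p:Z\to Y$, and put $\gamma=(\ordjac p)\circ p^{-1}$. Then $[\one_Z]\in\II_SC_+(Z)$ if and only if $\LL^\gamma[\one_Y]\in\II_SC_+(Y)$, and in that case $p_![\one_Z]=\LL^\gamma[\one_Y]$.
\end{enumerate}
\end{theorem}

\section{Proof of Theorem \ref{mt}}\label{sproof}

\subsection{Uniqueness}
Given a family as in the theorem and a map $f:X\to Y$, extend $f_!:\II_YC_+(X)\to C_+(Y)$ to $C_+(X)^\infty$ by the value $\infty$. By A0, these extended maps are functorial and determine the family. Now take two families, and call $f$ \emph{determined} if its two extended maps agree. By A1 it suffices to compare them on homogeneous Functions.

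Compositions of determined maps are determined, and so are inverses of determined bijections. By A4--A6, inclusions are determined, and so is $R\to Y$ for $R$ discrete over $Y$. If $p:Z\to Y$ is as in A7 or A8, then A3 shows that
\begin{equation}\label{agree}
\text{the two maps $p_!$ agree on $p^*(\psi)[\one_Z]$, for all $\psi\in\cC_+(Y)$.}
\end{equation}
In the case of A8, every homogeneous Function has this form once $Z$ and $Y$ are shrunk to subsets of the right dimension. So $p$ is determined in that case.

Adding one coordinate at a time, we see that the bijection from a set onto the graph of any map is determined. Every $f:X\to Y$ is such a bijection followed by an inclusion into some $Y[m,n,r]$ and by the projection to $Y$. It thus remains to treat $Y[1,0,0]\to Y$.

Take a Function of degree $d$, represented by $\varphi\in\cC_+(Z)$ with $Z\subset Y[1,0,0]$ and $\Kdim Z\leq d$. Choose a Thom family such that $Z$ is a union of cells and $\varphi=\rho_\cF^*\psi$. By A2, we may assume that these cells are all points or all balls, and that $\Kdim Z=d$. Factor the projection as
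\[
Z\longrightarrow\Gamma\overset{p}{\longrightarrow}\rho_\cF(Z)\longrightarrow Y,
\]
where $\Gamma$ is the graph of $\rho_\cF|_Z$. By A4--A6 and (S4), the inverse of the first map pushes $p^*(\psi)[\one_\Gamma]$ forward to our Function. By Corollary \ref{thom}, $p$ is as in A7 or A8, so \eqref{agree} applies. The last map is determined. This proves uniqueness.

\subsection{Charts}
Let $f:X\to Y$ be a map and let $d\geq0$. A \emph{chart} for $f$ in degree $d$ is an injection
\[
j:Z\longrightarrow W[d-e,n,r]
\]
whose first component is $f|_Z$, where $Z\subset X$, $W\subset Y$ and $\Kdim W\leq e\leq d$. By Lemma \ref{dim}, $\Kdim Z\leq d$, and $f$ sends the points of $Z$ of dimension $d$ to points of dimension $e$. The restriction of a chart to a subset is a chart.

\begin{lem}\label{charts}
If $\Kdim X\leq d$, then $X$ is, up to a null set, a finite disjoint union of domains of charts.
\end{lem}

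\begin{proof}
Replace $X$ by the graph of $f$, so that the valued coordinates $y$ of $f(x)$ are among those of $x$. After partitioning $X$ and removing a null set, we may assume that it lies over an irreducible $F$-variety $V$ of dimension $d$. Let $e$ be the transcendence degree of $F(y)\subset F(V)$ over $F$. Then $W=f(X)$ has dimension $\leq e$.

Choose $d-e$ valued coordinates $u$ such that $F(V)$ is algebraic over $F(y,u)$. Each valued coordinate $x_i$ satisfies on $V$ an equation $P_i(y,u,x_i)=0$. After removing a null set, its leading coefficient in $x_i$ vanishes nowhere on $X$. Put $P_i$ in a Thom family over $W[d-e,0,0]$. By Corollary \ref{thom}, $x$ is determined by $f(x)$, $u$, its discrete coordinates and the codes of the $x_i$. These data form a chart.
\end{proof}

\subsection{Construction of $f_!$}
For a chart $j$ as above and $\varphi\in C^d_+(Z)$, set
\begin{equation}\label{def}
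f_!\varphi=\int_{W[d-e,n,r]/W}j_+\varphi\ \in\ C^e_+(W)^\infty\subset C_+(Y)^\infty.
\end{equation}

\begin{prop}\label{push}
Formula \eqref{def} defines a unique additive map $f_!:C_+(X)^\infty\to C_+(Y)^\infty$. It has the following properties.
\begin{enumerate}
\item If $f$ is injective, then $f_!=f_+$.
\item If $f_!\varphi\neq\infty$ and $\alpha\in\cC_+(Y)$, then $f_!(f^*(\alpha)\varphi)=\alpha f_!\varphi$.
\item $(g\circ f)_!=g_!\circ f_!$ for every $g:Y\to S$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{charts}, every Function is a finite sum of homogeneous Functions supported on domains of charts. Formula \eqref{def} is additive, and two partitions have a common refinement. So it suffices to compare two charts $j$ and $j'$ with the same domain $Z$.

If $\Kdim Z<d$, both give $0$. Otherwise $e=\dim f(x)=e'$ for a generic point $x$ of $Z$. By (I3), we may replace $W$ and $W'$ by their union. The two values then agree by Theorem \ref{cov}, applied to $j'\circ j^{-1}$. So $f_!$ is well defined.

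If $f$ is injective and $\Kdim Z\leq d$, then $f:Z\to f(Z)$ is itself a chart, with $e=d$. This gives (1). Assertion (2) follows from (I1).

For (3), we may assume that $\varphi\in C^d_+(Z)$ for a chart $j$ as above. Null subsets of $W$ have null preimages in $Z$. So, by Lemma \ref{charts} and additivity, we may also assume that $W$ is the domain of a chart $i:W\to W'[e-e',n',r']$ for $g$ in degree $e$. Then $(i\times\id)\circ j$ is a chart for $g\circ f$. Integrate first over the variables of $h[d-e,n,r]$. By (J2), (I1) and (I3),
\[
\int(i\times\id)_+\,j_+\varphi=i_+\int j_+\varphi=i_+f_!\varphi.
\]
Integrating over the remaining variables gives $(g\circ f)_!\varphi=g_!f_!\varphi$.
\end{proof}

\subsection{Conclusion of the proof}
For $s:Z\to S$, define
\[
\II_SC_+(Z)=\{\varphi\in C_+(Z)\mid s_!\varphi\neq\infty\}.
\]
By Proposition \ref{push}(3), for any $f:Z\to Y$ over $S$,
\begin{equation}\label{crit}
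\varphi\in\II_SC_+(Z)\iff f_!\varphi\in\II_SC_+(Y).
\end{equation}
Together with Proposition \ref{push}(1) and (3), this gives the functors and A0. Axioms A1 and A2 follow from additivity, since a sum is finite exactly when all its terms are. In A3--A8, the integrability criterion follows from \eqref{crit} once the push-forward has been computed.

Proposition \ref{push}(2) gives A3, and Proposition \ref{push}(1) gives A4 and A8.

For A5 and A6, let $[\varphi]\neq0$ have degree $d$. Then $\varphi$ is supported on $W[0,n,r]$ for some $W\subset Y$ of dimension $d$, and the identity of $W[0,n,r]$ is a chart. By \ref{Fun}, $\pi_![\varphi]$ is finite exactly when some representative $\varphi'$ has a finite sum, which is automatic for $r=0$. It is then the class of $\Sigma\varphi'$ in degree $d$. This class is nonzero by (S1) and (S5), so it is $[\Sigma\varphi']$.

For A7, let $Y$ be nonempty, of dimension $e$. Then $\Kdim Z=e+1$ by Lemma \ref{dim}, the inclusion $Z\subset Y[1,0,0]$ is a chart, and (I2) gives $p_![\one_Z]=\LL^{-\alpha-1}[\one_Y]$. This completes the proof of Theorem \ref{mt}. \qed

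\subsection{Two consequences}
The construction also gives two results that are derived separately in \cite{CL}. The general change of variables formula \cite[Theorem 12.1.1]{CL} is Proposition \ref{push}(1). The integrability of a Function dominated by an integrable one \cite[Theorem 12.2.1]{CL} follows at once from the additivity of $f_!$.

\end{document}
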